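\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb,amsthm,amsmath}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{thmintro}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\ko}{\mathcal O}
\newcommand{\kb}{\mathcal B}
\newcommand{\PP}{\mathbb P}
\newcommand{\CC}{\mathbb C}
\newcommand{\Bir}{\mathrm{Bir}}
\newcommand{\Bs}{\mathrm{Bs}}
\newcommand{\Bl}{\mathrm{Bl}}
\newcommand{\mcd}{\mathrm{mcd}}
\DeclareMathOperator{\Spec}{Spec}

\begin{document}
\title[Minimal weak factorizations]{Minimal weak factorizations and the genus of birational maps of threefolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that every birational map between smooth projective threefolds in characteristic zero has a weak factorization whose only irrational centers are those occurring in all of its weak factorizations. In particular, a map contracting only rational surfaces, in both directions, is a composition of blow-ups and blow-downs of points and smooth rational curves. It follows that the genus defined by Bernardara is equal to the one defined by Frumkin, which answers a question of Bernardara and determines his categorical filtration in dimension three. We also show that, in any higher dimension, the motivic categorical dimension is not determined by the contracted divisors.
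\end{abstract}

\maketitle

\section{Introduction}

The weak factorization theorem \cite{AKMW,Wlo03} is the main tool for turning blow-up formulas into birational information. It writes a birational map between smooth projective varieties as a composition of blow-ups and blow-downs along smooth centers. It says very little about which centers are needed. They come out of resolution algorithms, and nothing prevents such an algorithm from blowing up a curve of large genus inside a rational exceptional divisor, and blowing it down much later. The motivic invariant of Lin and Shinder \cite{LS} avoids this difficulty by counting centers with signs.

Bernardara \cite{Ber} proposed instead to measure a birational map by the centers which cannot be avoided. Minimizing over all weak factorizations, he defined the motivic categorical dimension $\mcd(\phi)$ of a birational map $\phi$, and obtained a filtration of $\Bir(X)$ by subgroups $\Bir_d(X)$. For threefolds the same procedure gives a genus $g(\phi)$: the smallest $g\ge0$ such that $\phi$ has a weak factorization in which no divisor is blown down onto a curve of genus larger than $g$.

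An older notion of genus $g_F(\phi)$ is due to Frumkin \cite{Fru}. By a result of Lamy \cite{Lam}, it is the largest genus of a curve $C$ such that $\phi$ contracts a divisor birational to $C\times\PP^1$, and it is zero if no divisor is contracted. Bernardara proved that $g_F(\phi)\le g(\phi)$, asked whether equality holds, and reduced this to the problem of factoring a birational morphism with rational exceptional divisors using rational centers only \cite[\S 4.3]{Ber}.

We solve this problem, and determine exactly which irrational centers are needed to factor any birational map of threefolds. In the statement, an \emph{irrational base curve} is a base curve of positive geometric genus, either proper or infinitely near; see Definition \ref{def:base}.

\begin{thmintro}\label{intro:main}
Let $\phi:X\dashrightarrow Y$ be a birational map of smooth projective threefolds, which is an isomorphism on a dense open set $U$. Then $\phi$ has a weak factorization through smooth projective threefolds, with centers disjoint from $U$, such that:
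\begin{enumerate}
\item the irrational centers of the blow-ups are the irrational base curves of $\phi$, each used once;
\item the irrational centers of the blow-downs are the irrational base curves of $\phi^{-1}$, each used once;
\item the irrational blow-ups precede the irrational blow-downs.
\end{enumerate}
Every weak factorization of $\phi$ uses all the centers listed in {\rm(1)} and {\rm(2)}.
\end{thmintro}

\begin{thmintro}\label{intro:genus}
For every birational map $\phi$ of smooth projective threefolds we have $g(\phi)=g_F(\phi)$. Moreover, $\phi$ is a composition of blow-ups and blow-downs of points and smooth rational curves if and only if neither $\phi$ nor $\phi^{-1}$ contracts an irrational surface.
\end{thmintro}

Both theorems are proved in Section \ref{sec:genus}. Theorem \ref{intro:genus} applies, for example, to all flops between smooth projective threefolds, and to all polynomial automorphisms of $\mathbb A^3$, tame or not. It also shows that the only intermediate term $\Bir_0(X)$ of the categorical filtration of a threefold is Frumkin's group of maps of genus zero (Corollary \ref{cor:bir0}).

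\smallskip

Let us compare these statements with the other factorization theorems for threefolds. Cutkosky \cite{Cut} proved that birational morphisms can be made toroidal, and Tschinkel and Zhang \cite{TZ} recently combined this with a proof of Oda's conjecture in dimension three to obtain strong factorization. These results do not bound the genera of the centers. Factorizations coming from the minimal model program, such as Chen's \cite{Chen}, pass through singular threefolds. We use Cutkosky's theorem, but not strong factorization.

The proof consists in cancelling superfluous centers one at a time. Suppose that an irrational ruled surface $E$ is created at some stage of a factorization and destroyed later. The steps in between modify the special fibers of $E$, so that $E$ cannot simply be contracted throughout. We blow up points and components of fibers of $E$ until all these steps take place away from $E$. We then flop the components of the degenerate fibers out of $E$, and contract the resulting $\PP^1$-bundle in all the threefolds at once. To keep the threefolds projective, we carry along a system of nef divisors which records the order in which the irrational divisors were extracted.

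Our theorems are limited to dimension three. In Section \ref{sec:higher} we show that in every dimension $n\ge4$ there are birational transformations which contract no divisor and have motivic categorical dimension $n-3$.

\smallskip

The ground field $k$ is algebraically closed of characteristic zero.

\section{Birational tools}

We fix the function field $K$ of a threefold. A \emph{model} is a smooth projective threefold with an identification of its function field with $K$. Thus a birational map $\phi:X\dashrightarrow Y$ is just a pair of models. We identify a prime divisor with its valuation, and use the same letter for its strict transforms.

A \emph{step} is the blow-up $M^+\to M$ of a point or of a smooth irreducible curve on a model. It is \emph{irrational} if its center is a curve of positive genus, and \emph{rational} otherwise. A \emph{path} is a finite sequence of steps, each traversed either as a blow-up or as a blow-down. A weak factorization of $\phi$ is a path from $X$ to $Y$.

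\subsection{Irrational base curves}

\begin{definition}\label{def:base}
An \emph{irrational curve of $K$} is a subring $\ko\subset K$ which is the local ring, on some model, of an irreducible curve of positive geometric genus. We say that $\ko$ \emph{lies over} a model $M$ if the rational map $\Spec\ko\dashrightarrow M$ is a morphism. The set $\Bs(\phi)$ of \emph{irrational base curves} of $\phi:X\dashrightarrow Y$ consists of the irrational curves lying over $X$ but not over $Y$.
\end{definition}

We identify the center of an irrational step with its local ring. The \emph{trace} of a path is the ordered list of its irrational centers, each marked as blown up or blown down. The next lemma, which is close to the arguments of \cite{Fru,Lam}, says that irrational curves behave like infinitely near points on surfaces.

\begin{lemma}\label{lem:base}
Let $\ko$ be an irrational curve of $K$.
\begin{enumerate}
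\item If $\ko$ does not lie over a model $N$, then some prime divisor on $N$ is centered at the closed point of $\Spec\ko$ and has function field $\kappa(t)$, with $\kappa$ finite over the residue field of $\ko$.
\item If $M^+\to M$ is a step and $\ko$ lies over $M$, then $\ko$ lies over $M^+$ if and only if $\ko$ is not the center of the step.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Resolve $\Spec\ko\dashrightarrow N$ by blowing up its base points. The last exceptional curve is a projective line over a finite extension $\kappa$ of the residue field, and the resolved map is nonconstant on it. It defines a divisorial valuation $w$ with residue field $\kappa(t)$, and the function field of the center of $w$ on $N$ is not contained in $\kappa$.

Suppose that $w$ is not a divisor on $N$. Then $w$ is obtained from $N$ by repeatedly blowing up its center \cite[Lemma 2.45]{KM}. So $\kappa(t)$ is a nontrivial purely transcendental extension of the function field $\kappa'$ of the last center. An irrational ruled surface has a unique ruling, hence $\kappa'=\kappa$. This is absurd, since $\kappa'$ contains the function field of the center of $w$ on $N$.

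(2) The center of the step does not lie over $M^+$. Conversely, suppose that $\ko$ does not lie over $M^+$. The divisor on $M^+$ given by (1) is exceptional over $M$, because its center on $M$ is the image of the closed point of $\Spec\ko$. It is therefore the exceptional divisor of the step. So the center is an irrational curve $Z$, and $\ko$ dominates $\ko_{M,Z}$. If these two-dimensional regular local rings were different, $\ko$ would dominate a point of the blow-up of $\ko_{M,Z}$ by \cite[Theorem 3]{Abh}, and would lie over $M^+$.
\end{proof}

We call a path \emph{sorted} if its irrational blow-ups precede its irrational blow-downs. An irrational center is \emph{superfluous} if the path both blows it up and blows it down.

\begin{corollary}\label{cor:base}
Every path from $X$ to $Y$ blows up all the elements of $\Bs(\phi)$ and blows down all the elements of $\Bs(\phi^{-1})$. In a sorted path, an irrational curve is blown up at most once and blown down at most once. An irrational center of a sorted path is superfluous if and only if it lies over both $X$ and $Y$. The other irrational centers belong to $\Bs(\phi)$ if they are blown up, and to $\Bs(\phi^{-1})$ if they are blown down.
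\end{corollary}

\begin{proof}
By Lemma \ref{lem:base}(2), the assertion that $\ko$ lies over the current model changes from true to false when $\ko$ is blown up, from false to true when $\ko$ is blown down, and at no other step.
\end{proof}

\subsection{Admissible models}

Fix a finite set $\kb$ of divisorial valuations of $K$ whose residue fields are function fields of irrational ruled surfaces. For a model $M$, let $B_M$ be the union of the elements of $\kb$ which are divisors on $M$. If a component of $B_M$ is smooth, its ruling is a morphism to a curve of positive genus. The fibers are trees of smooth rational curves meeting transversally. Their components are called \emph{vertical} curves, and all the other curves on the surface are irrational.

\begin{definition}\label{def:adm}
A model $M$ is \emph{admissible} if $B_M$ has simple normal crossings and $M$ has a \emph{flag}. By this we mean an ordering $E_1,\dots,E_s$ of the components of $B_M$, with general fibers $f_1,\dots,f_s$, and nef divisors $H_1,\dots,H_s$ on $M$ such that
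\[
H_i\cdot f_j=0\ \text{ for } j\ge i,\qquad H_i|_{E_i}\ \text{ is not numerically trivial}.
\]
A step $M^+\to M$ is admissible if $M$ is admissible and the center has normal crossings with $B_M$. The latter means that, in suitable local coordinates, the center and the components of $B_M$ are coordinate subspaces. A path is admissible if all its steps are.
\end{definition}

Flags pull back along morphisms of models which contract no element of $\kb$. If $M^+\to M$ is an admissible step, then $M^+$ is admissible. Indeed, we pull back a flag, and if the exceptional divisor belongs to $\kb$ we put it last, together with the pull-back of an ample divisor on $M$. We require no compatibility between the flags along a path.

\subsection{A first factorization}

We use the following two results.

\smallskip\noindent
\emph{Toroidalization} \cite[Theorem 1.2]{Cut}. Let $X'\to Y'$ be a birational morphism of smooth projective threefolds. Let $D$ be a simple normal crossing divisor on $Y'$, outside which the morphism is an isomorphism, and whose preimage has simple normal crossings. Then the morphism lifts to a toroidal morphism $X_1\to Y_1$, where $X_1\to X'$ and $Y_1\to Y'$ are sequences of blow-ups of smooth centers contained in, and having normal crossings with, the preimages of $D$.

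\smallskip\noindent
\emph{Toroidal weak factorization}, due to Morelli and W{\l}odarczyk; see \cite[Theorem 2.7.1]{AKMW}. A toroidal birational map between smooth projective toroidal embeddings, which is an isomorphism on a given open set, is a composition of blow-ups and blow-downs of closed strata disjoint from this set. Every intermediate variety has a projective morphism to one of the two ends.

\begin{proposition}\label{prop:first}
Let $\phi$ and $U$ be as in Theorem \ref{intro:main}. There is a sorted path from $X$ to $Y$, with centers disjoint from $U$, which is admissible for the set $\kb$ of exceptional divisors of its superfluous centers.
\end{proposition}

\begin{proof}
By Hironaka's theorem there are sequences of steps $X'\to X$ and $Y'\to Y$, with centers disjoint from $U$ and having normal crossings with the previous exceptional divisors, such that $X'\to Y'$ is a morphism and the complements of $U$ are simple normal crossing divisors. Toroidalize to get $X_1\to Y_1$.

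This proper birational toroidal morphism is given by a smooth subdivision of the cone complex of $Y_1$. A smooth subdivision of a smooth two-dimensional cone is a sequence of star subdivisions. Hence there is a sequence $Y_2\to Y_1$ of blow-ups of double curves such that $X_1\dashrightarrow Y_2$ is an isomorphism outside the fibers over the triple points of the boundary of $Y_1$. Apply toroidal weak factorization to this map. The centers are strata lying over triple points, so they are complete toric varieties, that is, points or rational curves.

We have obtained a sorted path
\[
X\longleftarrow\cdots\longleftarrow X_1\dashrightarrow Y_2\longrightarrow\cdots\longrightarrow Y .
\]
The elements of $\kb$ are exceptional over both $X$ and $Y$. So $X$ and $Y$ are admissible, and so are the two outer sequences of steps. Each model of the middle part maps to $X_1$ or to $Y_2$ without contracting an element of $\kb$, hence has a flag. The normal crossing conditions hold there because $B_M$ is part of the toroidal boundary.
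\end{proof}

\section{Cancellation of an irrational center}

Let $W_0\to M$ be an admissible irrational step with center $C$, local ring $\ko=\ko_{M,C}$, and exceptional divisor $E\in\kb$. An \emph{$E$-model} is an admissible model which is isomorphic to $W_0$, as a model, in a neighborhood of the generic fiber of $E\to C$. This section is devoted to the following statement.

\begin{proposition}\label{prop:cancel}
Let $W_0,\dots,W_r$ be an admissible path of $E$-models with trace $\tau$. Suppose that $W_r\to M'$ is an admissible step with center $\ko$. Then there is an admissible path from $M$ to $M'$ with trace $\tau$. If all the given centers are disjoint from an open set $U$, so are the new ones.
\end{proposition}

The assertion on $U$ will be clear, since all our modifications take place over $E$ or over points of $C$.

On an $E$-model $W$, the divisor $E$ is a smooth surface $E_W$ ruled over $C$. We write $f$ for a general fiber, so that $E\cdot f=-1$. An equality $E_W=E_{W'}$ means that the natural birational map is an isomorphism.

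At most two components of $B_M$ contain $C$. Their strict transforms cut out sections of $E_W\to C$, which we call the \emph{boundary sections}. All the other curves cut out on $E_W$ by components of $B_W$ are vertical. The boundary sections are disjoint on $E_{W_0}$ and on $E_{W_r}$, but they may meet on other $E$-models.

Let $q\in E_W$ be a point which is not common to two boundary sections. The union of the boundary sections and of the fiber through $q$ has normal crossings at $q$. Hence there are local coordinates on $W$ at $q$ in which the components of $B_W$ are coordinate planes and the vertical curves through $q$ are coordinate axes. We call a vertical curve \emph{admissible} if it contains no common point of two boundary sections. This holds if and only if the curve has normal crossings with $B_W$.

\subsection{Moves along the exceptional divisor}

Let $W$ be an $E$-model. We use two kinds of admissible rational steps, which we call \emph{moves}.
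\begin{itemize}
\item For a point $q\in E$, let $P_qW$ be the blow-up of $q$. The surface $E$ is blown up at $q$.
\item For an admissible vertical curve $g\subset E$, let $T_gW$ be the blow-up of $g$. The surface $E$ is unchanged, and $E|_E$ is replaced by $E|_E-g$.
\end{itemize}
For a sum $\Delta=g_1+\dots+g_m$ of admissible vertical curves, possibly with repetitions, we write $T_\Delta W=T_{g_m}\cdots T_{g_1}W$ and call this a \emph{twist} of $W$. The order will turn out not to matter.

An admissible step between $E$-models is \emph{distant} if its center is disjoint from $E$. We write $W\sim_\tau W'$ if $W$ and $W'$ are joined by a path of distant steps with trace $\tau$, and we omit $\tau$ if it is empty. All the models of such a path share a neighborhood of $E$. So a move can be applied to all of them at once, and the result is again a distant path with the same trace. We use this constantly.

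\begin{lemma}\label{lem:toric}
Let $W$ be an $E$-model.
\begin{enumerate}
\item Let $Z\not\subset E$ be a curve having normal crossings with $B_W$ and meeting $E$ at $q_1,\dots,q_m$. Let $e_i\subset E$ be the fiber of $\Bl_ZW\to W$ over $q_i$. Then $T_{e_1+\dots+e_m}\Bl_ZW$ is the blow-up of $P_{q_1}\cdots P_{q_m}W$ along the strict transform of $Z$, and this is a distant step.
\item If $g,h$ are admissible vertical curves, then $T_gT_hW\sim T_hT_gW$.
\item If $\pi$ is the blow-up of $E$ at $q$, then $P_qT_\Delta W\sim T_{\pi^*\Delta}P_qW$.
\item Let $q$ lie on an admissible vertical curve $g$, and write $\pi^*g=g'+e$, with $e$ exceptional. On $T_{g'}T_{g'}P_qW$ the curve $e$ has normal bundle $\ko_{\PP^1}(-1)^{\oplus2}$. Its flop is obtained from $T_gT_gW$ by a distant rational blow-up.
\end{enumerate}
In {\rm(2)} and {\rm(3)} the paths can be chosen so that all their models are obtained from $W$ by sequences of admissible rational blow-ups.
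\end{lemma}

\begin{proof}
Blow-ups of disjoint centers commute, so the statements are local at the intersection points. We take local coordinates in which the centers and the components of $B_W$ are coordinate subspaces. All the blow-ups are then toric, and hence admissible. Let $u_1,u_2,u_3$ be the corresponding basis of the lattice, with $E=V(u_1)$. We describe a sequence of blow-ups by the list of the rays which it inserts. Put
\[
a=u_2+u_3,\qquad b=u_1+u_2,\qquad c=u_1+u_3,\qquad p=u_1+u_2+u_3 .
\]

(1) Here $Z=V(u_2,u_3)$. The lists $(a,p)$ and $(p,a)$ give the same fan.

(2) We may assume that $g=V(u_1,u_2)$ and $h=V(u_1,u_3)$. The lists $(b,c,p)$ and $(c,b,p)$ give the same fan. The last centers are the curves $V(b,u_3)$ and $V(c,u_2)$ respectively. They are complete rational curves disjoint from $V(u_1)$.

(3) By induction we may assume that $\Delta=g=V(u_1,u_2)$ passes through $q$. The model $T_eT_{g'}P_qW$ is given by the list $(p,b,p+u_1)$, and $P_qT_gW$ by the list $(b,p+u_1)$. The first fan is obtained from the second by inserting $p=b+u_3$. This is the blow-up of the complete rational curve $V(b,u_3)$, which is disjoint from $V(u_1)$.

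(4) Put $b'=b+u_1$. The model $T_{g'}T_{g'}P_qW$ is given by the list $(p,b,b')$. We have $e=V(u_1,p)$ and $u_1+p=b'+u_3$, which gives the normal bundle. After the flop, the maximal cones are
\[
\langle u_1,b',u_3\rangle,\quad \langle b',p,u_3\rangle,\quad \langle b',b,p\rangle,\quad \langle b,u_2,p\rangle,\quad \langle u_2,p,u_3\rangle .
\]
This is the fan of the list $(b,b',p)$, whose last center is again $V(b,u_3)$.
\end{proof}

We write $W\approx_\tau W'$ if there are twists with $T_\Delta W\sim_\tau T_{\Delta'}W'$. This implies $E_W=E_{W'}$. By Lemma \ref{lem:toric}(2), the relations $W\approx_\tau W'$ and $W'\approx_{\tau'}W''$ imply $W\approx_{\tau\tau'}W''$, where $\tau\tau'$ is the concatenation.

Let $S\to E_W$ be a birational morphism of smooth projective surfaces. It is a sequence of blow-ups of points, unique up to exchanging the blow-ups of distinct points. We write $W^S$ for the $E$-model obtained by blowing up the same points in $W$.

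\begin{lemma}\label{lem:freeze}
Let $W_0,\dots,W_r$ be an admissible path of $E$-models with trace $\tau$. If $S$ dominates all the surfaces $E_{W_i}$, then $W_0^S\approx_\tau W_r^S$.
\end{lemma}

\begin{proof}
It is enough to treat a single blow-up $W^+\to W$ with center $Z$. Since both models are $E$-models, $Z$ is not a horizontal curve of $E$. If $Z$ is disjoint from $E$, then $W^S\sim_\tau(W^+)^S$. If $Z$ is a point of $E$, then $W^S=(W^+)^S$. Repeated use of Lemma \ref{lem:toric}(3) shows that
\begin{equation}\label{eq:twist}
(T_\Delta V)^S\approx V^S
\end{equation}
for every $E$-model $V$ such that $S$ dominates $E_V$. This settles the case of a vertical curve $Z$. In the remaining case $Z$ is a curve transversal to $E$. Then Lemma \ref{lem:toric}(1) gives $W^S\sim_\tau(T_{e_1+\dots+e_m}W^+)^S$, and we conclude by \eqref{eq:twist}.
\end{proof}

\subsection{Flops and contractions}

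We now want to go back from $S$ to a $\PP^1$-bundle, and then to contract it. This is where flags are used.

Consider a flag on an $E$-model, with $E=E_i$, and put $H=H_i$. By the Hodge index theorem, $H|_E$ is numerically a positive multiple of $f$. We may always assume that
\begin{equation}\label{eq:flag}
E\cdot f_j=0\qquad\text{for all } j>i .
\end{equation}
Indeed, if $E\cdot f_j\neq0$, then $E_j$ cuts out a boundary section, on which $H$ is positive. We may then move $E_j$ to the position just before $E$ and attach the divisor $H$ to it.

We also need the following remark. If a divisor $A$ on $E$ is nonnegative on all vertical curves, then $A+Nf$ is nef for $N\gg0$. To see this, write $A$, up to linear equivalence, as the sum of a vertical divisor and of $(A\cdot f)\sigma$, where $\sigma$ is a section. For large $N$, the class $A+Nf$ is effective and nonnegative on each of its components.

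From now until the end of Lemma \ref{lem:descent}, we fix a smooth model $S_0$ of the surface $E$ on which the boundary sections are disjoint. We let $\pi:S\to S_0$ be the blow-up of a point $q$, with exceptional curve $e$. All vertical curves on $S_0$ and on $S$ are admissible.

\begin{definition}
An $E$-model $W$ with $E_W=S$ is \emph{prepared} if it has a flag with $H_j\cdot e=0$ for all $j$, and a nef divisor $A$ such that $A|_E$ is numerically the pull-back of an ample divisor on $S_0$.
\end{definition}

A twist of a prepared model is prepared. A model $W$ with $E_W=S$ is also prepared if it is obtained by admissible rational blow-ups from an $E$-model $V$ with $E_V=S_0$: we pull back a flag and an ample divisor from $V$.

\begin{lemma}\label{lem:prepare}
Every $E$-model $W$ with $E_W=S$ has a prepared twist.
\end{lemma}

\begin{proof}
We first describe a construction. Let $L$ be a nef divisor on $W$. Let $A_0$ be a divisor on $S_0$ which is nonnegative on vertical curves and satisfies $A_0\cdot f=L\cdot f-1$. The divisor $(L+E)|_E-\pi^*A_0$ has degree zero on $f$. So it is numerically equivalent to $\Delta-lf$, for an effective vertical divisor $\Delta$ and an integer $l$. On $T_\Delta W$ consider
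\[
L'=L+E+NH,
\]
where $L$ and $H$ are pulled back and $E$ is the strict transform. This divisor is nonnegative on the curves not contained in $E$. Its restriction to $E$ is numerically $\pi^*A_0+N'f$, where $N'$ tends to infinity with $N$. Hence, for $N\gg0$, the divisor $L'$ is nef and $L'\cdot e=0$.

Take a flag satisfying \eqref{eq:flag}. If $H_j\cdot f=0$, which holds for $j\le i$, then $H_j\cdot e=0$ because $H_j$ is nef. For each remaining $j$, apply the construction with $L=H_j$ and $A_0=(H_j\cdot f-1)\sigma$, where $\sigma$ is a section of $S_0$. Replace $H_j$ by $L'$ and pull back the other divisors. For $m\ge j>i$ we have $L'\cdot f_m=0$ by \eqref{eq:flag}. Moreover $L'|_{E_j}$ is the sum of $H_j|_{E_j}$, an effective divisor and a nef divisor, so it is not numerically trivial. Thus we still have a flag.

Finally, every sufficiently large integer is the degree on $f$ of an ample divisor on $S_0$. So we can apply the construction once more, with $L$ a large multiple of an ample divisor and with $A_0$ ample. This gives the divisor $A=L'$.
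\end{proof}

We use the base point free theorem \cite[Theorem 3.3]{KM}: a nef divisor $D$ on a smooth projective variety $W$ is semiample if $D-K_W$ is nef and big.

\begin{lemma}\label{lem:flop}
Let $W$ be prepared, with $E\cdot e=-1$. Then $e$ has normal bundle $\ko_{\PP^1}(-1)^{\oplus2}$, and its flop $W^\flat$ is projective. If $B_{W^\flat}$ has simple normal crossings, then $W^\flat$ is an $E$-model.
\end{lemma}

\begin{proof}
The normal bundle is an extension of $\ko_{\PP^1}(-1)$ by itself, so it splits, and $K_W\cdot e=0$. Choose $L$ such that $L$ and $L-K_W$ are ample, and put
\[
D=L+(L\cdot e)E+NA .
\]
Both $D$ and $D-K_W$ are big, and positive on the curves not contained in $E$. Their restrictions to $E$ have degree zero on $e$, so for $N\gg0$ they are pull-backs of ample divisors on $S_0$. Thus both divisors are nef. So $D$ is semiample, and defines a morphism to a projective threefold contracting exactly $e$. The flop is projective over this threefold by \cite[Theorem 6.14]{KM}.

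The blow-up of $W$ along $e$ is also a smooth blow-up of $W^\flat$. Since $H_j\cdot e=0$, the pull-back of $H_j$ descends to a nef divisor on $W^\flat$. The general fibers $f_j$ avoid $e$, so these divisors form a flag.
\end{proof}

\begin{lemma}\label{lem:descent}
Let $W,W'$ be $E$-models with $E_W=E_{W'}=S_0$. If $P_qW\approx_\tau P_qW'$, then $W\approx_\tau W'$.
\end{lemma}

\begin{proof}
Take a distant path with trace $\tau$ from $T_\Delta P_qW$ to $T_{\Delta'}P_qW'$. We are free to twist the whole path. Applying Lemma \ref{lem:prepare} to its models one after the other, we may assume that they are all prepared.

Let $g$ be a vertical curve through $q$, with strict transform $g'$. Twisting along $e$ raises $E\cdot e$ by one, twisting along $g'$ lowers it by one, and twisting along a whole fiber does not change it. So we may also assume that $E\cdot e=-1$, and that $\Delta$ and $\Delta'$ contain $2g'$.

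On $P_qW$ we have $E\cdot e=1$, hence $\Delta\cdot e=2$. It follows that $\Delta=\pi^*\Delta_0+2g'$, with $\Delta_0$ effective and vertical on $S_0$. Similarly $\Delta'=\pi^*\Delta_0'+2g'$. By Lemma \ref{lem:toric}(2) and (3), we can extend the path at both ends to obtain
\[
T_{g'}T_{g'}P_qT_{\Delta_0}W\ \sim_\tau\ T_{g'}T_{g'}P_qT_{\Delta_0'}W' .
\]
The added models are obtained from $W$ or $W'$ by admissible rational blow-ups, so they are prepared too.

Now flop $e$ in every model of this path. The results are projective by Lemma \ref{lem:flop}. The centers are disjoint from $E$, so the flop commutes with all the steps. By Lemma \ref{lem:toric}(4), the two new ends are obtained from $T_gT_gT_{\Delta_0}W$ and $T_gT_gT_{\Delta_0'}W'$ by distant rational blow-ups. In particular they are admissible.

All the flopped models share a neighborhood of the union of $E$ and the flopped curve. The boundary has simple normal crossings there, since this holds at the ends, and elsewhere nothing has changed. By Lemma \ref{lem:flop} we have obtained a distant path of $E$-models with trace $\tau$. Hence $T_{\Delta_0+2g}W\sim_\tau T_{\Delta_0'+2g}W'$.
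\end{proof}

\begin{lemma}\label{lem:contract}
Let $W$ be an $E$-model such that $E_W\to C$ is a $\PP^1$-bundle. Then $E$ is the exceptional divisor of a step $W\to\overline W$, with $\overline W$ smooth and projective. If $B_{\overline W}$ has simple normal crossings, then $\overline W$ is admissible.
\end{lemma}

\begin{proof}
We have $K_W\cdot f=-1$. Choose $L$ such that $L$ and $L-K_W$ are ample, and put
\[
D=L+(L\cdot f)E+NH .
\]
Both $D$ and $D-K_W$ are big, and positive on the curves not contained in $E$. For $N\gg0$, the restriction $D|_E$ is numerically a positive multiple of $f$, and $(D-K_W)|_E$ is nef. So $D$ is semiample, and the associated morphism contracts exactly the fibers of $E$. It is the contraction of a $K_W$-negative extremal ray, and sends $E$ to a curve. By \cite[Theorem 3.3]{Mori}, it is the blow-up of a smooth curve on a smooth projective threefold.

Take a flag satisfying \eqref{eq:flag}. For $j>i$, replace $H_j$ by $H_j+(H_j\cdot f)E+NH$, which is nef for $N\gg0$ by the same argument. As in Lemma \ref{lem:prepare}, the flag conditions are preserved. Now all the $H_j$ have degree zero on $f$. Those with $j\ne i$ descend to a flag on $\overline W$.
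\end{proof}

\subsection{Proof of Proposition \ref{prop:cancel}}

We first reduce to the case $E_{W_0}=E_{W_r}$. The birational map between these two $\PP^1$-bundles over $C$ is a composition of elementary transformations. If there are two boundary sections, they are disjoint on both bundles, so the map is locally the multiplication of a fiber coordinate by a rational function on $C$. In that case we only need elementary transformations centered on the boundary sections.

Let $y\in E_{W_0}$ be the center of the first elementary transformation, lying over $x\in C$. Blow up $x$ in $M$, and then blow up the point over $x$ on the strict transform of $C$. Call the result $M_1$. By the toric identity used for Lemma \ref{lem:toric}(1), the blow-up $\Bl_CM_1$ is obtained from $W_0$ by twisting twice along the fiber over $x$.

Let $\Pi\simeq\PP^2$ be the last exceptional divisor of $M_1$. The only components of $B_{M_1}$ meeting $\Pi$ are those containing $C$, and they cut out lines through the point $C\cap\Pi$. The lines through this point correspond to the points of the fiber of $E$ over $x$. Let $\ell$ be the line corresponding to $y$. By our choice of $y$, the line $\ell$ has normal crossings with $B_{M_1}$. Moreover, at $C\cap\Pi$ there are coordinates in which $C$ and $\ell$ are axes and the components of $B_{M_1}$ are coordinate planes.

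Put $M_2=\Bl_\ell M_1$. By the toric identity used for Lemma \ref{lem:toric}(2), the models $\Bl_\ell\Bl_CM_1$ and $\Bl_CM_2$ have a common admissible rational blow-up. On the first, $E$ is the blow-up of $E_{W_0}$ at $y$. The second is obtained by flopping the strict transform of the fiber through $y$. So on $\Bl_CM_2$ the surface $E$ is the elementary transform of $E_{W_0}$ at $y$.

Thus $M_2$ is joined to $M$ by admissible rational steps, and $\Bl_CM_2$ is joined to $W_0$ by admissible rational steps between $E$-models. We may therefore replace $M$ by $M_2$. Repeating this, we may assume that $E_{W_0}=E_{W_r}$.

\smallskip

Choose a smooth surface $S$ dominating all the $E_{W_i}$. Lemma \ref{lem:freeze} gives $W_0^S\approx_\tau W_r^S$. Factor $S\to E_{W_0}$ into blow-ups of points. The boundary sections are disjoint on all the intermediate surfaces, so repeated use of Lemma \ref{lem:descent} gives $W_0\approx_\tau W_r$. In other words, there is a distant path with trace $\tau$ from $T_\Delta W_0$ to $T_{\Delta'}W_r$, where $\Delta$ and $\Delta'$ are sums of fibers.

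On every model of this path $E$ is a $\PP^1$-bundle, which we contract by Lemma \ref{lem:contract}. The contraction commutes with the distant steps. As we have just seen, the two ends contract to models obtained from $M$ and $M'$ by blowing up points of $C$, and these are admissible. All the contracted models share a neighborhood of $C$, so all their boundaries have simple normal crossings. By Lemma \ref{lem:contract}, the contracted path is admissible. Adding the blow-ups of points at its two ends, we get an admissible path from $M$ to $M'$ with trace $\tau$. \qed

\section{Minimal factorizations and the genus}\label{sec:genus}

\subsection{Removing the superfluous centers}

\begin{proof}[Proof of Theorem \ref{intro:main}]
By Corollary \ref{cor:base}, it is enough to find a sorted path with no superfluous center and with centers disjoint from $U$. Start from the path and the set $\kb$ of Proposition \ref{prop:first}. We keep $\kb$ fixed, and show that one superfluous center can be removed from any sorted admissible path whose superfluous centers have their exceptional divisors in $\kb$.

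Choose a superfluous center $\ko$ which is maximal for the inclusion of subrings of $K$, and let $E$ be its exceptional divisor. Let
\[
M\longleftarrow W_0,\ W_1,\ \dots,\ W_r\longrightarrow M'
\]
be the portion of the path from the blow-up of $\ko$ to its blow-down. We claim that all the $W_i$ are $E$-models.

Consider first a rational step, one of whose two models is an $E$-model. Its exceptional divisor is rational, so $E$ is a divisor on both models, and it is smooth by admissibility. The center meets $E$ in points or in a rational curve. It therefore avoids the generic fiber of $E$, and both models are $E$-models.

Consider next an irrational step whose center $Z$ lies on an $E$-model. If $Z$ were contained in $E$, its local ring would strictly dominate $\ko$. It would then lie over both $X$ and $Y$, and be superfluous by Corollary \ref{cor:base}. This contradicts the choice of $\ko$. So $Z\cap E$ is finite, and the blow-up is again an $E$-model.

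Going forward from $W_0$, we see that all the models preceding the first irrational blow-down are $E$-models. Going backward from $W_r$, so are all the models following the last irrational blow-up. The path is sorted, so this proves the claim.

By Proposition \ref{prop:cancel}, we can replace this portion by an admissible path from $M$ to $M'$ whose trace is the old one with the two occurrences of $\ko$ deleted. The new path from $X$ to $Y$ is sorted and admissible, its centers are disjoint from $U$, and it has one superfluous center less. We conclude by induction.
\end{proof}

\subsection{Comparison with Frumkin's genus}

\begin{proof}[Proof of Theorem \ref{intro:genus}]
A divisor contracted by $\phi$ is blown down at some step of any weak factorization. Hence $g_F(\phi)\le g(\phi)$, as in \cite{Ber}.

By Theorem \ref{intro:main}, $g(\phi)$ is the largest genus of an element of $\Bs(\phi^{-1})$, or zero if this set is empty. Let $\ko\in\Bs(\phi^{-1})$ be the local ring of a curve $\Gamma$. By Lemma \ref{lem:base}(1), there is a divisor on $X$ centered at the closed point of $\Spec\ko$ and birational to $\Gamma'\times\PP^1$, where $\Gamma'$ is a curve dominating $\Gamma$. Since $\ko$ lies over $Y$, this divisor is contracted by $\phi$. So $g(\Gamma)\le g(\Gamma')\le g_F(\phi)$, which proves $g(\phi)=g_F(\phi)$.

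In particular, if $g_F(\phi)=g_F(\phi^{-1})=0$, then $\Bs(\phi^{-1})$ and $\Bs(\phi)$ are empty, and the factorization of Theorem \ref{intro:main} has only rational steps. The converse is clear.
\end{proof}

\begin{corollary}\label{cor:examples}
Let $X$ and $Y$ be smooth projective compactifications of a threefold $U$. If all the two-dimensional components of $X\setminus U$ and $Y\setminus U$ are rational, then $X$ and $Y$ are joined by blow-ups and blow-downs of points and smooth rational curves disjoint from $U$. This applies to every isomorphism in codimension one between smooth projective threefolds, and to every automorphism of $\mathbb A^3$, viewed as a Cremona transformation of $\PP^3$.
\end{corollary}

\begin{proof}
Only rational surfaces are contracted, in both directions. By the previous proof there are no irrational base curves, and we apply Theorem \ref{intro:main}.
\end{proof}

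\subsection{The categorical filtration of a threefold}

Let $k\subset\CC$. Recall from \cite{Ber} that $\mcd(\phi)$ is the minimum, over all weak factorizations, of the largest motivic categorical dimension of the center of a blow-down. The sets $\Bir_d(X)=\{\phi\mid\mcd(\phi)\le d\}$ are subgroups of $\Bir(X)$. For a smooth projective variety $Z$ we need the following facts from \cite[\S 2]{Ber}:
\begin{equation}\label{eq:mcd}
\mcd(Z\times\PP^m)\le\dim Z\quad(m\ge0),\qquad \mcd(Z)\ge\max\{p-q\mid h^{p,q}(Z)\ne0\}.
\end{equation}
Let $T_X$ and $R_X$ be the subgroups of $\Bir(X)$ generated by the maps having a weak factorization whose blow-down centers are toric, respectively rational.

\begin{corollary}\label{cor:bir0}
For a smooth projective threefold $X$ we have
\[
T_X=R_X=\Bir_0(X)=\{\phi\in\Bir(X)\mid \phi\text{ contracts only rational surfaces}\}.
\]
\end{corollary}

\begin{proof}
By \eqref{eq:mcd}, a point or a smooth curve has motivic categorical dimension zero if and only if it is rational, and it is then toric. This gives the first two equalities, which are essentially in \cite[\S 5]{Ber}. It also shows that $\phi\in\Bir_0(X)$ if and only if $g(\phi)=0$. The last equality now follows from Theorem \ref{intro:genus}.
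\end{proof}

\section{Threefolds versus higher dimensions}\label{sec:higher}

Corollary \ref{cor:bir0} says that the motivic categorical dimension of a birational transformation of a threefold is positive only if an irrational divisor is contracted. This fails in every higher dimension.

Let $V$ be the blow-up of $\PP^3_\CC$ at the four coordinate points. The standard Cremona involution lifts to a map $\psi:V\dashrightarrow V$ which is an isomorphism in codimension one and flops six disjoint rational curves. Blowing them up gives a threefold $\widetilde V$ with two morphisms $p,q:\widetilde V\to V$ such that $\psi=q\circ p^{-1}$.

\begin{proposition}
Let $Z$ be a smooth complex projective variety of dimension $d\ge1$ with a nonzero holomorphic $d$-form $\omega$. Then $\phi=\mathrm{id}_Z\times\psi$ is an isomorphism in codimension one of the $(d+3)$-fold $Z\times V$, and $\mcd(\phi)=d$.
\end{proposition}

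\begin{proof}
The centers of the obvious factorization are isomorphic to $Z\times\PP^1$, so $\mcd(\phi)\le d$. Suppose that $\mcd(\phi)<d$, and take a factorization realizing this value. For a smooth projective variety $N$, put $h(N)=\sum_jh^{j+d,j}(N)$. By \eqref{eq:mcd}, $h$ vanishes on the centers of the blow-downs. A blow-up with center $N$ of codimension $c$ increases $h$ by $(c-1)h(N)$. The two ends of the factorization are isomorphic, so $h$ also vanishes on the centers of the blow-ups.

By the blow-up formula, every step then induces an isomorphism on $H^{d+1,1}$. Pull back to a smooth variety dominating $Z\times\widetilde V$ and all the varieties of the factorization. Since these pull-backs are injective, $\mathrm{id}\times p$ and $\mathrm{id}\times q$ induce the same subspace of $H^{d+1,1}(Z\times\widetilde V)$. In particular, for an ample class $\eta$ on $V$, we have
\[
\omega\otimes p^*\eta=(\mathrm{id}\times q)^*\beta\qquad\text{for some }\beta\in H^{d+1,1}(Z\times V).
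\]
Restrict this equality to $Z\times\ell$, where $\ell\subset\widetilde V$ is a smooth rational curve contracted by $q$ but not by $p$. The left hand side remains nonzero. The right hand side is pulled back from $H^{d+1,1}(Z)=0$, a contradiction.
\end{proof}

\end{document}
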